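# Coresets and Convex Learning over Joins

Claude

*Autonomous unpublished manuscript*

## Abstract

Abo-Khamis, Im, Moseley, Pruhs and Samadian asked which standard learning problems can be solved on an acyclic join in time polynomial in the size of the tables, although the join may be exponentially larger. We give two general answers.

First, if a family of losses and its coordinate restrictions have small, efficiently computable coresets on explicit data and polynomial VC dimension, then they have efficiently computable $(1\pm\varepsilon)$-coresets on acyclic joins. This covers $k$-means, $k$-median, $\ell_p$ and robust regression, and subspace approximation. The running time is near-linear in the number of input rows and polynomial in the other parameters. Polynomial time is retained for joins with projections, context-free languages and DNNF circuits.

Second, nonnegative convex losses of a linear predictor can be minimized to within a factor $1+\varepsilon$, even when no small coreset exists. In particular, support vector machines and regularized logistic regression on acyclic joins have deterministic fully polynomial approximation schemes, with no stability assumption.

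## 1. Background

Consider an acyclic join of $m$ tables, each with at most $n$ rows, with $d$ attributes in total. The *Relational Learning Question* of [1] asks which learning problems on the join can be solved in time polynomial in $n$, $m$ and $d$. Uniform sampling gives additive error. Relative error is harder, because an exponentially small fraction of the rows can carry all the loss.

The best previous results known to us are the following.

* **Inequalities.** The number of rows satisfying one additive inequality has an approximation scheme. For a conjunction of two, every approximation factor is NP-hard [1]. Sums of signed terms (the "subtraction problem") and sums of Euclidean norms fall outside the theorems of [1].
* **Clustering.** Given a $\gamma$-approximation for explicit $k$-means, Moseley, Pruhs, Samadian and Wang [3] obtain ratio $320+644(1+\varepsilon)\gamma$ in polynomial time. Esmailpour and Sintos [4] obtain much better ratios in time $\tilde O(kn)$, but treat $m$ and $d$ as constants, with exponential dependence on $d$. The relational coresets of [5] have additive error.
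* **Linear models.** Least squares can be solved exactly [6]. For support vector machines (SVM), approximating a partial derivative within a constant factor is #P-hard [2]. The training algorithm of [2] requires a stable instance. Its iteration count is polynomial in the reciprocals of the regularization parameter and of the objective value.
* **Projections.** Counting the distinct answers of an acyclic query has a fully polynomial randomized approximation scheme (FPRAS) [7]. Meel and de Colnet [8] extended this to grammars and DNNF circuits. These results concern counting and uniform sampling.
* **Closest technique.** Bhattacharyya, Cormode, Fu and Meel [9] approximate total variation distance by repeated $\ell_1$ Lewis-weight sampling of a product domain, along a fixed tree of variables.

Our main theorem is a general reduction from relational data to explicit data. It is not tied to a particular loss, and it allows overlapping unions and circuits with no fixed variable tree.

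## 2. Results

### Data

Attribute values are integers of absolute value at most $2^b$. A **circuit** is a directed acyclic graph of gates, all reachable from one output gate. Each gate $g$ has a nonempty *scope* $S_g\subseteq[d]$ and defines a nonempty set $X_g\subseteq\mathbb Z^{S_g}$:

* an *input* gate defines a single tuple;
* a *union* gate has children $l,r$ with equal scopes, and $X_g=X_l\cup X_r$;
* a *product* gate has children $l,r$ with disjoint scopes, and $X_g=X_l\times X_r$.

The output gate has scope $[d]$ and defines the data set $X$. The circuit is *disjoint* if all its unions are known to be disjoint.

A *derivation* descends from a gate, taking one child of each union and both children of each product. It meets no gate twice, since scopes are nonempty. Let $s$ be the number of gates, let $D\le s$ be the largest number of gates in a derivation, and put $N=2^D$. Then $s\le N$ and $|X_g|\le N$ for every $g$.

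A nonempty acyclic join has a disjoint circuit with
$$s=O(mn),\qquad D=O(m\log n),$$
computable in near-linear time [10]. To build it, root the join tree and delete dangling rows. For each row, take the product of its attributes not shared with the parent table and the matching gates of the child tables. For each value of the shared attributes, take a balanced union over the rows with that value. Omit factors of empty scope.

Deleting attributes from the inputs gives a circuit, possibly not disjoint, for any projection of the join with duplicates eliminated. Polynomial-size circuits also represent unions of such queries, queries given with a decomposition of bounded fractional hypertree width [10], models of a DNNF, and fixed-length words of a context-free grammar (see [8]).

### Losses

A **class** $\mathcal F$ is a set of functions $\mathbb Z^d\to\mathbb R$ containing the constant $1$. For $S\subseteq[d]$, let $\mathcal F_S$ consist of all functions on $\mathbb Z^S$ obtained from $\mathcal F$ by fixing the other attributes. Let $V\ge1$ bound, for every $S$, the VC dimension of the level sets $\{f\ge\theta\}$ and $\{f\le\theta\}$, where $f\in\mathcal F_S$ and $\theta\in\mathbb R$.

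Write $X(f)=\sum_{x\in X}f(x)$. For finitely supported weights $w\ge0$, write $w(f)=\sum_xw(x)f(x)$. An **$\varepsilon$-coreset** is a weighting $w$ of a subset of $X$ such that
$$|w(f)-X(f)|\le\varepsilon X(|f|)\qquad\text{for all }f\in\mathcal F .$$
For nonnegative losses this is the usual strong multiplicative coreset.

Given explicit integer weights $w$ on $\mathbb Z^S$, call a point $y\in\operatorname{supp}w$ **$\kappa$-typical** if
$$|f(y)|\le\kappa\,\frac{w(|f|)}{w(1)}\qquad\text{for all }f\in\mathcal F_S .$$
Thus no model makes the loss of $y$ much larger than the average loss.

**Theorem 1.** *Suppose an oracle finds a $\kappa$-typical point of any explicit weighted set. Given a circuit and $\varepsilon,\delta\in(0,1/2)$, a randomized algorithm outputs, with probability at least $1-\delta$, an $\varepsilon$-coreset of $X$ with at most*
$$M=\operatorname{poly}(\kappa,V,D,1/\varepsilon,\log(1/\delta))$$
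*points. It makes at most $sM$ oracle calls, each on at most $M$ points of total weight at most $2^{3D}$. The remaining time is $s\cdot\operatorname{poly}(M,d,b)$ for disjoint circuits and $s^2\cdot\operatorname{poly}(M,d,b)$ in general.*

**Corollary 2 (transfer).** *Let $\mathcal F$ be nonnegative with polynomially bounded $V$. Suppose that, for every $\mathcal F_S$, one can compute in polynomial time a $\frac12$-coreset of any explicit weighted set $w$, of size polynomial in $d$, $b$, $\log w(1)$ and the parameters of the class. Then $\varepsilon$-coresets for $\mathcal F$ can be computed in randomized polynomial time on every circuit.*

Say that $\varphi:[0,\infty)\to[0,\infty)$ has *growth $p$* if it is nondecreasing and $\varphi(cz)\le c^p\varphi(z)$ for all $c\ge1$. Examples are $z^p$, the indicator of $z>0$, and, with $p=2$, the Huber, Tukey and Cauchy losses. An *additive function* has the form $G(x)=\sum_iG^{(i)}(x_i)$ with given rational terms.

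**Corollary 3.** *Fix $p$. For each class below, an $\varepsilon$-coreset of an acyclic join can be computed with probability at least $1-\delta$ in time*
$$n\cdot\operatorname{poly}(m,d,b,k,\log n,1/\varepsilon,\log(1/\delta)).$$
*For projections, the leading $n$ becomes $n^2$. For arbitrary circuits, the time is polynomial.*

1. *Clustering: all functions $\varphi(\operatorname{dist}(x,C))$, where $C\subset\mathbb R^d$ has at most $k$ points and $\varphi$ has growth $p$.*
2. *Regression, subspaces and signed sums: for a given additive $G$, all functions $\mathbf 1[G(x)\in I]\,\psi(x)$. Here $I$ is a half-line or $\mathbb R$, and $\psi$ is either affine or equal to $\varphi(\|Ax+a\|_2)$ with $\varphi$ of growth $p$.*
3. *Inequalities: for given additive $G_1,\dots,G_k$, all indicators of $\bigvee_j\,[G_j(x)\le\theta_j]$.*

By part 1, every $\gamma$-approximation for weighted Euclidean $k$-means or $k$-median gives a $(1+\varepsilon)\gamma$-approximation on joins, in any dimension. Part 2 handles the sums of norms left out of [1]. It also handles the signed sums, with error relative to the sum of absolute values. Part 3 gives an FPRAS for counting distinct query answers, or words of a grammar, under a knapsack constraint with binary weights.

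Some losses have no small coreset. On $\{0,1\}^d$, any vertex can be the only point with nonzero hinge loss, so a coreset must contain all $2^d$ points. Training is nevertheless tractable.

**Theorem 4.** *Let $X_1,\dots,X_J\subseteq\mathbb Z^d$ be given by circuits, and let*
$$F(\beta)=\rho(\beta)+\sum_{j}\sum_{x\in X_j}\ell_j(\langle\beta,x\rangle),$$
*where $\rho$ and the $\ell_j$ are nonnegative convex functions with polynomial-time computable values and subgradients. Let $\mathcal B$ be a rational box on which $F$ is $L$-Lipschitz. One can compute $\hat\beta\in\mathcal B$ with*
$$F(\hat\beta)\le(1+\varepsilon)\min_{\mathcal B}F+\tau$$
*in time polynomial in the input length, $1/\varepsilon$ and $\log(L/\tau)$.*

*For disjoint circuits the algorithm is deterministic, and its time is the number of gates times a polynomial in $D$ and the remaining parameters. For general circuits it is randomized, with polynomial dependence on $\log(1/\delta)$.*

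For classification, the $X_j$ are the label classes. For regression, a degenerate side of the box fixes the coefficient of the response to $-1$.

**Corollary 5.** *Let each row $x$ have a label $y\in\{\pm1\}$. On acyclic joins, minimizing $\sum_x\ell(y\langle\beta,x\rangle)+\lambda\|\beta\|_2^2$ has a deterministic fully polynomial approximation scheme for the hinge loss with any rational $\lambda\ge0$, and for the logistic loss with any rational $\lambda>0$. The time is near-linear in $n$.*

## 3. Proof of Theorem 1

We keep a small weighted sample at every gate and thin it by sensitivity sampling [11]. For disjoint circuits one could argue by induction, since coresets for a class closed under restriction compose under products and disjoint unions.

Overlapping unions break that induction. Removing duplicates requires the right child's sample to be accurate for $f\cdot\mathbf 1[x\notin X_l]$, which is not in the class. Shared subcircuits also make the samples dependent.

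We instead bound all moments of the whole process. Canonical derivations and their overlaps were used in [8] to bound the variance of a counting estimator. Lemma 8 extends that idea to all moments, general losses and adaptive nonuniform sampling.

### 3.1 One pass

**Lemma 6.** *For integer weights $v$, we can use $|\operatorname{supp}v|$ oracle calls to compute numbers $a(x)>0$, $x\in\operatorname{supp}v$, such that*
$$|f(x)|\le a(x)\,v(|f|)\quad(f\in\mathcal F_S),\qquad \sum_xv(x)a(x)\le\kappa(1+\ln v(1)).$$

*Proof.* Repeatedly find a typical point $x$ of the remaining set, put $a(x)=\kappa/W_x$ where $W_x$ is the remaining weight, and delete $x$. Typicality gives the first inequality. For the second, note that $v(x)/W_x\le\sum_{j=W_x-v(x)+1}^{W_x}1/j$, and these ranges partition $\{1,\dots,v(1)\}$. ∎

Fix an integer $t\ge1$, to be chosen later. Put $K=Dt$ and $M_0=192\kappa K(D+4)$. A **pass** visits the gates bottom-up and performs three steps at each gate $g$.

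1. **Combine.** At an input, give its tuple weight $v_g=1$. At a product, put $v_g(y,z)=w_l(y)w_r(z)$. At a union, put $v_g(x)=w_l(x)$ if $x\in X_l$, and $v_g(x)=w_r(x)$ otherwise.
2. **Thin.** Apply Lemma 6 to $v_g$. For $x\in\operatorname{supp}v_g$, let $p(x)$ be $\min\{1,16Kv_g(x)a(x)\}$ rounded up to a power of two. Independently for each $x$, put $w_g(x)=v_g(x)/p(x)$ with probability $p(x)$, and $w_g(x)=0$ otherwise.
3. **Abort** if $w_g$ has more than $M_0$ points or has a weight above $N$.

All weights are integers. Membership in $X_l$ is tested by evaluating the circuit. No such test is needed in a disjoint circuit.

### 3.2 The ideal pass

For $x\in X_g$, define the true sensitivity
$$\sigma_g(x)=\sup\left\{\frac{|f(x)|}{X_g(|f|)}:f\in\mathcal F_{S_g},\ X_g(|f|)>0\right\}\in[1/N,\,1].$$
Then $|f(x)|\le\sigma_g(x)X_g(|f|)$ for every $f\in\mathcal F_{S_g}$. At a union, $\sigma_g(x)\le\sigma_h(x)$ for each child $h$ containing $x$. At a product, applying the inequality to one argument at a time gives $\sigma_g(y,z)\le\sigma_l(y)\sigma_r(z)$.

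The **ideal pass** uses $\max\{16a(x),\sigma_g(x)\}$ in place of $16a(x)$ and never aborts. We analyze it first, and then show that it almost always coincides with the real pass.

**Lemma 7.** *In the ideal pass, $w_g(x)\le\max\{1,\,1/(K\sigma_g(x))\}\le N$.*

*Proof.* We use induction on the gates. The bound holds for $v_g$ trivially at inputs, and by $\sigma_g\le\sigma_h$ at unions. At products, $K\ge1$ and $\sigma_l,\sigma_r\le1$ give
$$\max\Big\{1,\frac1{K\sigma_l}\Big\}\max\Big\{1,\frac1{K\sigma_r}\Big\}\le\max\Big\{1,\frac1{K\sigma_l\sigma_r}\Big\}\le\max\Big\{1,\frac1{K\sigma_g}\Big\}.$$
If $p(x)=1$, then $w_g(x)=v_g(x)$. Otherwise $p(x)\ge Kv_g(x)\sigma_g(x)$, so $w_g(x)\le1/(K\sigma_g(x))$. ∎

**Lemma 8 (moments).** *In the ideal pass, $\mathbb E\,w_g(x)=1$ for all $x\in X_g$. For every $f\in\mathcal F_{S_g}$,*
$$\mathbb E\big[v_g(|f|)^t\big]\le\mathbb E\big[w_g(|f|)^t\big]\le X_g(|f|)^t\exp\!\Big(\frac{Dt(t-1)}{2K}\Big).$$

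*Proof.* A *node* is a pair $\nu=(h,z)$ with $z\in X_h$. Write $w(\nu)=w_h(z)$ and $\sigma(\nu)=\sigma_h(z)$.

If $h$ is a product gate with children $l,r$, the children of $\nu$ are $(l,z|_{S_l})$ and $(r,z|_{S_r})$. If $h$ is a union gate, the only child of $\nu$ is $(l,z)$ when $z\in X_l$, and $(r,z)$ otherwise. The node $\nu$ and its descendants form a tree $T(\nu)$ with at most $D$ nodes. These trees are not random.

*Step 1: multipliers.* Put $\xi(h,z)=w_h(z)/v_h(z)$ if $v_h(z)>0$, and $\xi(h,z)=1$ otherwise. By induction,
$$w(\nu)=\prod_{\nu'\in T(\nu)}\xi(\nu').$$
Given everything before the coin tosses at gate $h$, the variables $\xi(h,\cdot)$ are independent with mean one. Conditioning gate by gate, in reverse order, yields
$$\mathbb E\prod_{\nu\in U}\xi(\nu)=1\qquad\text{for every fixed set }U\text{ of nodes}.\tag{1}$$
In particular $\mathbb E\,w_g(x)=1$. The first moment inequality is conditional Jensen, because $v_g(|f|)$ is the conditional mean of $w_g(|f|)$.

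*Step 2: replacement.* For a set $A$ of nodes, let $X[A]$ be the set of $x\in X_g$ for which $A$ is an antichain contained in $T(g,x)$. We claim that
$$\sum_{x\in X[A]}|f(x)|\le X_g(|f|)\prod_{\nu\in A}\sigma(\nu).\tag{2}$$

Let $A=\{(h_1,z_1),\dots,(h_q,z_q)\}$ and assume $X[A]\ne\emptyset$. Incomparable nodes lie below different children of a product node, so the scopes $S_{h_j}$ are disjoint. Hence $X[A]=\{(z_1,\dots,z_q,y):y\in Y\}$ for some set $Y$ of tuples on the remaining attributes.

Replacing the subtree at each $h_j$ by any other derivation from $h_j$ gives a derivation from $g$. Therefore
$$X_{h_1}\times\dots\times X_{h_q}\times Y\subseteq X_g.$$
Every restriction of $f$ to $S_{h_j}$ lies in $\mathcal F_{S_{h_j}}$. Applying the definition of $\sigma$ to one block at a time gives
$$|f(z_1,\dots,z_q,y)|\le\prod_j\sigma_{h_j}(z_j)\sum_{z'\in X_{h_1}\times\dots\times X_{h_q}}|f(z',y)|.$$
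Summing over $y\in Y$ proves (2).

*Step 3: expansion.* Fix $x_1,\dots,x_t\in X_g$. Put $T_i=T(g,x_i)$ and $U_i=\bigcup_{j<i}T_j$. The set $T_i\cap U_i$ is closed under descendants. It is therefore the disjoint union of the trees $T(\nu)$ over its topmost nodes, which form an antichain $A_i$ of $T_i$. Thus
$$\prod_{i=1}^tw_g(x_i)=\prod_{\nu\in U_{t+1}}\xi(\nu)\cdot\prod_{i=1}^t\prod_{\nu\in A_i}w(\nu).$$
Lemma 7 bounds each $w(\nu)$ by the nonrandom number $1+1/(K\sigma(\nu))$. By (1),
$$\mathbb E\prod_iw_g(x_i)\le\prod_iQ_i,\qquad\text{where}\quad Q_i=\sum_{A\subseteq A_i}\ \prod_{\nu\in A}\frac1{K\sigma(\nu)}.$$

The factor $Q_i$ depends only on $x_1,\dots,x_i$. If $A\subseteq A_i$, then $A\subseteq U_i$ and $x_i\in X[A]$. So for fixed $x_1,\dots,x_{i-1}$, inequality (2) gives
$$\sum_{x_i}|f(x_i)|\,Q_i\le X_g(|f|)\sum_{A\subseteq U_i}K^{-|A|}=X_g(|f|)\,(1+1/K)^{|U_i|}\le X_g(|f|)\,e^{(i-1)D/K}.$$
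Expand $w_g(|f|)^t$ and sum over $x_t,x_{t-1},\dots,x_1$ in this order. ∎

Since $K=Dt$ and $\sqrt e/4<1/2$, Markov's inequality gives
$$\Pr\big[u(|f|)>4X_g(|f|)\big]\le2^{-t}\qquad\text{for }u\in\{v_g,w_g\}.\tag{3}$$

### 3.3 All functions at once

Fix a gate $g$. Functions vanishing on $X_g$ can be ignored. For the others, write $\hat f=f/X_g(|f|)$.

**Lemma 9.** *For $0<\eta\le1$ there is a set $\mathcal N_g(\eta)\subseteq\mathcal F_{S_g}$, containing $1$, of size at most $2^{\Lambda(\eta)}$, where*
$$\Lambda(\eta)=O\big(VD(D+\log(1/\eta))/\eta\big),$$
*such that every $f\in\mathcal F_{S_g}$ has a representative $f_0\in\mathcal N_g(\eta)$ with*
$$|\hat f-\hat f_0|\le\eta|\hat f_0|+2\eta/|X_g|\quad\text{on }X_g.\tag{4}$$

*Proof.* Take thresholds $\theta_j=(1+\eta)^j\eta/|X_g|$ for $j=0,1,\dots$, stopping at the first that exceeds $1$. There are $O((D+\log(1/\eta))/\eta)$ of them.

Call two functions equivalent if they define the same subsets $\{\hat f\ge\theta_j\}$ and $\{\hat f\le-\theta_j\}$ of $X_g$ for all $j$. By Sauer's lemma, each subset has at most $(N+1)^V$ possibilities. Choose one function from each equivalence class, and add $1$.

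At any point, the values of two equivalent normalized functions either both lie in $(-\theta_0,\theta_0)$, or have the same sign and absolute values in a common interval $[\theta_j,\theta_{j+1})$. This gives (4). ∎

Call an ideal pass **good** if, at every gate, $|\operatorname{supp}w_g|\le M_0$ and
$$v_g(|f|),\ w_g(|f|)\ \le\ 16\,X_g(|f|)\qquad\text{for all }f\in\mathcal F_{S_g}.\tag{5}$$

**Lemma 10.** *An ideal pass is good with probability at least $1-3s2^{\Lambda(1)-t}$. When it is good, the real pass with the same randomness coincides with it.*

*Proof.* Apply (3) to all gates and all members of $\mathcal N_g(1)$. The total failure probability is at most $2s2^{\Lambda(1)-t}$. Outside this event (5) holds, because (4) gives $|\hat f|\le2|\hat f_0|+2/|X_g|$.

Suppose $v_g$ satisfies (5). Lemma 6 gives $|f(x)|\le16a(x)X_g(|f|)$ for all $f$, so $\sigma_g(x)\le16a(x)$. The ideal and real sampling probabilities at $g$ therefore agree. Their sum is at most
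$$32K\kappa(1+\ln(16N))\le M_0/6.$$
By the Chernoff bound, more than $M_0$ points survive with conditional probability at most $2^{-M_0}\le2^{-t}$. A union bound over the gates proves the first claim.

In a good pass, the two processes agree gate by gate. The size bound and Lemma 7 exclude an abort. ∎

### 3.4 Averaging

Set
$$\eta=\frac{\varepsilon}{53},\qquad R=\Big\lceil\frac{512}{\eta^2}\Big(\Lambda(\eta)+\ln\frac4\delta\Big)\Big\rceil,\qquad\delta_0=\min\Big\{\frac\eta N,\frac\delta{2R}\Big\},\qquad t=\Big\lceil\Lambda(1)+\log_2\frac{3s}{\delta_0}\Big\rceil.$$
Run $R$ independent passes and return the average $\bar w$ of their output weights. With probability at least $1-\delta/2$, all the corresponding ideal passes are good.

Fix $f_0$ in the $\eta$-net of the output gate. For one ideal pass with output $w$, put $Z=w(\hat f_0)\,\mathbf 1[\text{good}]$. Then $|Z|\le16$. By Lemmas 7 and 8, $w(\hat f_0)$ has mean $X(\hat f_0)$ and absolute value at most $N$. Hence
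$$|\mathbb EZ-X(\hat f_0)|\le N\delta_0\le\eta.$$

By Hoeffding's inequality, the mean of $R$ copies of $Z$ differs from $\mathbb EZ$ by more than $\eta$ with probability at most $2e^{-R\eta^2/512}$. So with probability at least $1-\delta$, all passes are good and $|\bar w(\hat f_0)-X(\hat f_0)|\le2\eta$ throughout the net. For any $f\in\mathcal F$, (4) and (5) now give
$$|\bar w(\hat f)-X(\hat f)|\le2\eta+\bar w(|\hat f-\hat f_0|)+X(|\hat f-\hat f_0|)\le2\eta+48\eta+3\eta=\varepsilon .$$

The output has at most $RM_0$ points. Each pass handles $O(M_0^2)$ points per gate, with weights at most $N^2$. Each point needs one oracle call and at most one membership test. Since $\log_2s\le D$, the stated bounds follow. ∎

A randomized oracle is also allowed. Comparing it with an oracle whose wrong answers are corrected shows that error probability $\delta'$ per call adds at most $sM\delta'$ to the failure probability.

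## 4. Finding typical points

**Proof of Corollary 2.** Let $w'$ be a $\frac12$-coreset of $w$ with $q$ points, and let $y$ be its heaviest point. Since $1\in\mathcal F_S$, we have $w'(y)\ge w(1)/(2q)$. Also $w'(y)f(y)\le\frac32w(f)$ for all $f\in\mathcal F_S$. So $y$ is $3q$-typical, and Theorem 1 applies. ∎

It even suffices to preserve maxima up to a polynomial factor. The next lemma is a weighted form of the peeling argument of Varadarajan and Xiao [12].

**Lemma 11.** *Suppose that from each finite $P\subset\mathbb Z^S$ we can compute a nonempty $B\subseteq P$ with $|B|\le q$ and*
$$\max_P|f|\le\Gamma\max_B|f|\qquad\text{for all }f\in\mathcal F_S.$$
*Then a $\Gamma q$-typical point of $w$ can be found with at most $|\operatorname{supp}w|$ such computations.*

*Proof.* In round $j$, compute $B_j$ for the support of the remaining weights. Let $\alpha_j$ be the least remaining weight in $B_j$, and subtract it from every point of $B_j$. Each round exhausts a point. At the end $w=\sum_j\alpha_j\mathbf 1_{B_j}$, so $\sum_j\alpha_j\ge w(1)/q$.

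A point $y$ exhausted in the last round was present in every round. Hence
$$|f(y)|\sum_j\alpha_j\le\Gamma\sum_j\alpha_jB_j(|f|)=\Gamma\,w(|f|).\qquad∎$$

**Proof of Corollary 3.** In every part, the level sets of the restrictions are fixed Boolean combinations of $O(k)$ quadratic inequalities and thresholds on the given additive functions. Quadratic inequalities are halfspaces in $O(d^2)$ dimensions, so $V$ is polynomial. It remains to construct $B$ for Lemma 11.

*Part 1.* If $|P|\le k+1$, take $B=P$. Otherwise choose $k+1$ points by farthest-first traversal [13]. For some $\Delta$, these points are pairwise at distance at least $\Delta$, and every point of $P$ is within $\Delta$ of one of them.

Consider a restriction $f(z)=\operatorname{dist}((z,y),C)$. Two of the points $(z,y)$ with $z\in B$ share a nearest center, so $\max_Bf\ge\Delta/2$. Since $f$ is 1-Lipschitz,
$$\max_Pf\le\max_Bf+\Delta\le3\max_Bf.$$
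After applying $\varphi$, we obtain $q=k+1$ and $\Gamma=3^p$.

*Part 2.* We use an online selection rule as in [14]. Write $\tilde z=(z,1)$, and let $G_S$ be the part of $G$ on $S$. Scan $P$ in decreasing order of $G_S$. Maintain $H=\sum\tilde z\tilde z^{\top}$ over the points kept so far, with pseudoinverse $H^+$. Keep the next point $z$ if $\tilde z\notin\operatorname{range}H$ or $\tilde z^{\top}H^+\tilde z>1$.

Suppose $q$ points are kept. Each one either raises the rank of $H$ or, by the matrix determinant lemma, more than doubles the product of its nonzero eigenvalues. That product is a positive integer, since up to sign it is a coefficient of the characteristic polynomial. It is at most $(\operatorname{tr}H)^{d+1}$. Therefore
$$q\le(d+1)\big(1+(d+1)\log_2(q(d+1)4^b)\big),$$
which gives $q=O(d^2(b+\log d))$.

If $z$ is not kept, then $\tilde z=\sum_jc_j\tilde z_j$ over earlier kept points, with $\sum_jc_j^2=\tilde z^{\top}H^+\tilde z\le1$. So every seminorm satisfies $\|\tilde z\|\le\sqrt q\max_j\|\tilde z_j\|$. Moreover, $G_S(z_j)\ge G_S(z)$ for all these $j$, so they satisfy every lower bound on $G_S$ that $z$ satisfies.

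After restriction, both $\|Ax+a\|_2$ and the absolute value of an affine function are seminorms of $\tilde z$. This handles upward half-lines and $\mathbb R$, with $\Gamma=q^{\max(1,p)/2}$. A second scan in the opposite order handles downward half-lines. Take the union of the two kept sets.

*Part 3.* A restriction only shifts the thresholds. Let $B$ contain a minimizer of each $(G_j)_S$ over $P$. Then $q=k$ and $\Gamma=1$. ∎

## 5. Convex losses

The hardness result of [2] concerns the coordinates of the gradient. Optimization needs only the following weaker guarantee.

**Lemma 12.** *Given $\beta$ and $\varepsilon$, one can compute in polynomial time an estimate in $(1\pm\varepsilon)F(\beta)$ and a vector $\mathbf g$ such that*
$$\langle\mathbf g,\beta'-\beta\rangle\le(1+\varepsilon)F(\beta')-(1-\varepsilon)F(\beta)\qquad\text{for all }\beta'.\tag{6}$$
*The computation is deterministic for disjoint circuits and randomized otherwise.*

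*Proof.* The guarantee is preserved by sums, and an exact subgradient of $\rho\ge0$ satisfies it. So assume $F(\beta)=\sum_{x\in X}\ell(\langle\beta,x\rangle)$. We use the following fact.

> (H) On any finite set of reals, a nonnegative convex function agrees with a nonnegative combination of $1$ and the hinges $(z-\theta)_+$ and $(\theta-z)_+$.

To see this, interpolate linearly and expand in both directions from a point of least value.

**General circuits.** Compute an $\varepsilon$-coreset $w$ from Corollary 3(2) with $G(x)=\langle\beta,x\rangle$. Hinges of $G$ are nonnegative members of the class. By (H), $w(\ell\circ G)$ is the required estimate.

Let $\ell'$ be a choice of subgradients, which is necessarily nondecreasing. Put
$$\mathbf g=\sum_xw(x)\,\ell'(G(x))\,x,\qquad e(x)=\ell'(G(x))\,\langle\beta'-\beta,x\rangle .$$
On $X$, the positive part of $\ell'\circ G$ is a nonnegative combination of indicators $\mathbf 1[G\ge\theta]$. Its negative part is a nonnegative combination of indicators $\mathbf 1[G\le\theta]$. The coreset guarantee therefore gives $|w(e)-X(e)|\le\varepsilon X(|e|)$ for every $\beta'$.

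By convexity, $e(x)\le\ell(\langle\beta',x\rangle)-\ell(\langle\beta,x\rangle)$. Since $\ell\ge0$, it follows that $X(e)\le F(\beta')-F(\beta)$ and $X(e_+)\le F(\beta')$. Using $|e|=2e_+-e$,
$$\langle\mathbf g,\beta'-\beta\rangle=w(e)\le(1-\varepsilon)X(e)+2\varepsilon X(e_+)\le(1+\varepsilon)F(\beta')-(1-\varepsilon)F(\beta).$$

**Disjoint circuits.** We use geometric buckets as in [1], but replace each bucket by its barycenter. Similar merging appears in deterministic algorithms for total variation distance [15].

Put $\alpha=\varepsilon/D$. At each gate we keep a measure $\mu_g$ on $\mathbb R^{S_g}$ with finitely many atoms, each of integer mass. Start with a unit atom at each input. Add measures at unions, and take product measures at products. After each operation, compress as follows.

Sort the atoms by their *value* $\langle\beta|_{S_g},\cdot\rangle$. Lay their masses out as consecutive closed intervals in $[0,W]$, where $W=|X_g|$. Mark $0$, $W$, and all positions $(1+\alpha)^j$ and $W-(1+\alpha)^j$ with $j\ge0$. An atom whose interval contains a mark forms its own block. Each maximal run of other atoms also forms a block. Replace each block by one atom of the same mass at its barycenter.

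This leaves $O(D/\alpha)$ atoms. A block with several atoms contains no mark. Its mass is therefore at most $\alpha$ times the mass before it, and at most $\alpha$ times the mass after it.

By Jensen's inequality, compression does not increase the integral of any convex function. Now consider the hinge $(z-\theta)_+$ of the value $z$. It is affine on every block except at most one, which has values on both sides of $\theta$. If $z^*$ is the largest value in that block, the integral drops by at most
$$(\text{mass of the block})\,(z^*-\theta)\le\alpha\,(\text{mass after the block})\,(z^*-\theta).$$
This is at most $\alpha$ times the old integral. The other hinges are symmetric. By (H), the integral of any nonnegative convex function of the value loses at most an $\alpha$ fraction.

Let $D_g$ be the largest size of a derivation from $g$. Induction on the gates gives:

* $\mu_g(\psi)\le X_g(\psi)$ for every convex $\psi$;
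* $\mu_g(\psi)\ge(1-\alpha)^{D_g}X_g(\psi)$ whenever $\psi$ is a nonnegative convex function of the value.

At unions, these inequalities add. At products, apply them to one factor at a time, since both families of functions are closed under restriction.

For the output measure $\mu$, put $\tilde F(\beta')=\mu(\ell(\langle\beta',\cdot\rangle))$. This function is convex, satisfies $\tilde F\le F$ everywhere, and has $\tilde F(\beta)\ge(1-\varepsilon)F(\beta)$. Its value and a subgradient at $\beta$ satisfy the lemma.

Each atom is stored exactly as the cardinality and vector sum of a subset of $X_g$, using $O(D+b)$ bits per coordinate. Each gate handles $O(D^4/\varepsilon^2)$ atoms. ∎

**Proof of Theorem 4.** Work in the coordinates not fixed by the box. Let $\beta^*$ minimize $F$ on $\mathcal B$, with value $F^*$. Put
$$\mathcal K=\beta^*+\vartheta(\mathcal B-\beta^*),\qquad\vartheta=\min\{1,\ \tau/(L\operatorname{diam}\mathcal B)\}.$$
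Then $\mathcal K\subseteq\mathcal B$, and $F\le F^*+\tau$ on $\mathcal K$.

Run the central-cut ellipsoid method [16, Section 3.2], starting from a ball containing $\mathcal B$. Its centers have polynomial bit length. After a number of cuts polynomial in $d$, the bit length of $\mathcal B$ and $\log(1/\vartheta)$, the ellipsoid has smaller volume than $\mathcal K$. So some cut removes a point of $\mathcal K$.

At a center outside $\mathcal B$, cut along a violated box constraint, which preserves $\mathcal K$. At a center $\beta\in\mathcal B$, apply Lemma 12 and keep the halfspace $\langle\mathbf g,\beta'-\beta\rangle\le0$. Stop if $\mathbf g=0$.

If $(1-\varepsilon)F(\beta)>(1+\varepsilon)(F^*+\tau)$, then (6) gives $\langle\mathbf g,\beta'-\beta\rangle<0$ on $\mathcal K$. In that case $\mathbf g\ne0$ and the cut preserves $\mathcal K$. Hence some queried center satisfies
$$(1-\varepsilon)F(\beta)\le(1+\varepsilon)(F^*+\tau).$$
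Return the center with the smallest estimate. Its value is at most $\big(\frac{1+\varepsilon}{1-\varepsilon}\big)^2(F^*+\tau)$. Rescale $\varepsilon$ and $\tau$. In the randomized case, divide $\delta$ among the calls. ∎

For losses such as the logistic loss, values and derivatives are available only to a requested precision. Polynomially many bits make the estimate and (6) correct on $\mathcal B$ up to an additive $\tau$, and the same proof applies.

**Proof of Corollary 5.** Suppose $\lambda>0$. Comparison with $\beta=0$ gives $\|\beta^*\|^2\le N/\lambda$. This supplies a box and a Lipschitz constant of polynomial bit length.

Put $r=\sqrt d\,2^b$. If $\|\beta\|\le1/(2r)$, every row has loss at least $1/3$. Otherwise the regularizer is at least $\lambda/(4r^2)$. Thus $F^*\ge\min\{1/3,\lambda/(4r^2)\}$. Take $\tau$ to be $\varepsilon$ times this bound.

Now take the hinge loss with $\lambda=0$. The minimum is attained throughout some minimal face of the arrangement of hyperplanes $y\langle\beta,x\rangle=1$. By Cramer's rule, that face contains a point of polynomial bit length, which again supplies a box.

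If the data are not strictly separable, then $F^*\ge1$, and $\tau=\varepsilon/2$ suffices. If they are separable, then $F^*=0$ and $F(\hat\beta)\le1/2$. All margins of $\hat\beta$ are then at least $1/2$, so $F(2\hat\beta)=0$. We decide whether to return $2\hat\beta$ by computing the minimum margin exactly, evaluating the circuits over $(\min,+)$. ∎

## 6. Limits

The hypothesis of Theorem 1 is necessary for nonnegative losses, in the following sense. A weighted table is itself a circuit, with multiplicities encoded in attributes that the losses ignore. A coreset algorithm for the classes $\mathcal F_S$ on such circuits therefore finds typical points, by the proof of Corollary 2.

The disjunction in Corollary 3(3) cannot be replaced by a conjunction, even of two inequalities, unless $\mathrm{RP}=\mathrm{NP}$ [1].

We have not optimized the polynomials. For fixed $m$ and $d$, the clustering algorithms of [4] have better dependence on $k$. The size of our coreset can be reduced afterwards by any construction for explicit weighted data.
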